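# The Containment Problem for Unambiguous Register and Timed Automata on Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem whether $L(\mathcal A)\subseteq L(\mathcal B)$ on infinite words, where $\mathcal B$ is an unambiguous Büchi automaton with registers or clocks. For register automata with equality tests, we prove that the problem is decidable and PSPACE-complete, even if the automata may guess data. Over an ordered data domain, already universality is undecidable, although it is decidable on finite words. Universality is also undecidable for unambiguous timed Büchi automata.

## 1 Introduction

Register automata [15] and timed automata [2] describe behaviours in which every event carries a value from an infinite set, such as an identifier or a timestamp. Checking a system $\mathcal A$ against a specification $\mathcal B$ amounts to the *containment problem* $L(\mathcal A)\subseteq L(\mathcal B)$. For both models it is decidable for deterministic specifications and undecidable for non-deterministic ones [2, 12, 20].

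Mottet and Quaas [18] found a decidable class between these two. They showed that on finite words it suffices for the register automaton $\mathcal B$ to be *unambiguous*, that is, to accept no word in two different ways. Their result has since been extended to ordered data and to automata that guess data [7].

Reactive and real-time systems do not terminate, however, and their liveness requirements are properties of infinite words. This is the setting for which Alur and Dill introduced timed automata, and decidability is harder to obtain in it. With Büchi acceptance, universality is undecidable for non-deterministic automata with just one register [12] or one clock [1]. To our knowledge, it was not known whether unambiguity helps on infinite words, for any of these models.

We answer this question for equality, for order and for time.

- With equality tests, containment of an arbitrary Büchi register automaton in an unambiguous one is PSPACE-complete (Theorem 11). Both automata may guess, and the number of registers is part of the input. This is the same complexity as for deterministic specifications.
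- Over every infinite linear order, universality is undecidable for unambiguous Büchi register automata with nine registers and no guessing (Theorem 17).
- Universality is undecidable for unambiguous timed Büchi automata with ten clocks (Theorem 18).

Equality and order, which admit a common algorithm on finite words [7], thus lie on opposite sides of the decidability border on infinite words.

For the upper bound, we follow a counterexample together with a few runs of $\mathcal B$. Each run that is kept alive restricts the ways in which $\mathcal B$ can accept. By unambiguity, one further pair of runs can always be chosen so that it excludes half of the remaining ways. After polynomially many steps we obtain a loop whose repetition forces rejection.

For the lower bounds, the usual method of guessing an error in an encoded computation is unavailable, since a word with two errors would have two accepting runs. We define instead an asymptotic kind of error, indexed by the positive integers, such that the erroneous indices form an upward closed set on *every* input. The least erroneous index is then recognised by inspecting two consecutive indices.

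**Related Literature.** On finite words, the 2-EXPSPACE bound of [18] was improved by Barloy and Clemente [4] and by Czerwiński, Mottet and Quaas [11]. Bojańczyk, Fijalkow, Klin and Moerman [7] decide equivalence in EXPTIME over $(\mathbb N,=)$ and $(\mathbb Q,<)$, also with guessing in the sense of [16]. They count accepting runs with a weighted automaton, a method that does not apply directly to Büchi acceptance. Unambiguous one-clock timed automata on finite words are treated in [19]. On infinite timed words, containment is decidable for history-deterministic specifications [9]. Over finite alphabets, containment is in polynomial time for strongly unambiguous Büchi automata [10].

Our algorithm calls the procedure of Baier, Kiefer, Klein, Müller and Worrell [3] for checking Markov chains against unambiguous automata. We also borrow several ideas. The halving step is the classical argument that tournaments have dominating sets of logarithmic size [13]. The link between killing words and the spectral radius appears in [3, 17]. Counting the runs of unambiguous automata goes back to Stearns and Hunt [21], and was used for register automata in [4]. The quantifier pattern of our asymptotic errors is familiar from asymptotic MSO [6] and MSO+U [8]. Data are represented by fractional parts of timestamps as in [14], with a change that is needed to preserve unambiguity.

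## 2 Main Definitions

Let $\Sigma$ be a finite alphabet and $\mathbb D$ an infinite set of data values. A *data word* is a finite or infinite sequence over $\Sigma\times\mathbb D$. We write $w(0,t]$ for the prefix of $w$ of length $t$. Let $\mathbb D_\bot=\mathbb D\cup\{\bot\}$, where $\bot$ marks an empty register.

A *register automaton* is a tuple $\mathcal A=(R,\mathcal L,\ell_{\rm in},\mathcal L_{\rm acc},E)$ of a finite set of registers, a finite set of locations, an initial location, a set of accepting locations and a finite set of edges $(\ell,\sigma,\phi,\ell')$. The constraint $\phi$ is a Boolean combination of equalities between the input datum, $\bot$, the old register contents and the new register contents.

A *state* is a pair $(\ell,\boldsymbol a)\in\mathcal L\times\mathbb D_\bot^R$. It is accepting if $\ell$ is. There is a transition from $(\ell,\boldsymbol a)$ to $(\ell',\boldsymbol a')$ on $(\sigma,d)$ if $\phi(d,\boldsymbol a,\boldsymbol a')$ holds for some edge $(\ell,\sigma,\phi,\ell')$. The new contents need not come from the input, so guessing is allowed.

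A *run* on a word is a sequence of states joined by transitions on its letters. We regard the word as part of the run. A run is *initialized* if it starts in $\ell_{\rm in}$ with empty registers, and *accepting* if it visits accepting states infinitely often. The language $L(\mathcal A)$ consists of the infinite words that have an initialized accepting run. The automaton is *unambiguous* if no word has two such runs. A state is *reachable* if it lies on an initialized run, and *productive* if an accepting run starts in it. A *loop* at a state is a finite run of positive length from that state to itself.

An *ordered register automaton* works over a linear order $(\mathbb D,<)$. As we prove a lower bound for this model, we use the restricted syntax suggested in [18]. An edge tests a Boolean combination of comparisons $<r$, $=r$, $>r$ between the input datum and the registers, and then stores the input datum in some set of registers. Comparisons with empty registers are false.

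A *timed Büchi automaton* [2] reads infinite sequences of letters with positive, strictly increasing and unbounded real timestamps. Its clocks start at $0$ and advance with time. An edge compares clocks with integer constants and resets some clocks to $0$. There are no silent transitions. For both models, languages and unambiguity are defined as above.

The *containment problem* asks whether $L(\mathcal A)\subseteq L(\mathcal B)$, the *equivalence problem* whether $L(\mathcal A)=L(\mathcal B)$, and the *universality problem* whether $\mathcal B$ accepts every infinite word.

## 3 Some Facts about Register Automata on Infinite Words

In this section and the next, $\mathbb D=\mathbb N$ and only equality is tested. Injections of $\mathbb D$ act on words and states, fixing $\bot$, and they map runs to runs. A word, state or run is *over* a set $D\subseteq\mathbb D$ if all its data values lie in $D$.

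**Proposition 1.** *Let $\mathcal B$ be unambiguous.*

1. *An initialized accepting run on $w$ uses only data values that occur in $w$.*
2. *For every injection $f$ of $\mathbb D$, we have $w\in L(\mathcal B)$ if and only if $f(w)\in L(\mathcal B)$.*
3. *On each finite word there is at most one run from a given reachable state to a given productive state.*

*Proof.* Suppose that the run in (1) uses a value $a$ that is absent from $w$. Two injections that differ only at $a$ map it to two different accepting runs on the same word, which is impossible. For (2), map the run by $f$ in one direction and, using (1), by $f^{-1}$ in the other. Two runs as in (3) would extend to two initialized accepting runs on one word. ∎

The *orbit* $[\kappa]$ of a state $\kappa$ is the set of its images under permutations of $\mathbb D$. The *orbit graph* of an automaton has the orbits as vertices, and an edge $[\kappa]\to[\kappa']$ for every transition from $\kappa$ to $\kappa'$. It is finite. We also use these notions for synchronous products of automata, whose states are tuples of states.

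**Proposition 2.** *Consider an automaton with $h$ registers and a state $\kappa$ over a finite set $D$.*

1. *Every finite or infinite path from $[\kappa]$ in the orbit graph is the sequence of orbits of a run from $\kappa$. If $|D|\ge 2h+1$, the run can be chosen over $D$.*
2. *Every run over $D$ of positive length from $\kappa$ to a state in $[\kappa]$ is a prefix of a loop at $\kappa$ over $D$.*

*Proof.* For (1), lift one edge at a time. A permutation moves the source of a transition representing the edge to the current state. A second permutation, fixing that state, moves the at most $h+1$ other values of the transition into $D$. For (2), let the run $\rho$ end in $f(\kappa)$, where $f$ is a permutation of $D$ of order $j$. Concatenate $\rho,f(\rho),\dots,f^{j-1}(\rho)$. ∎

Guessing makes the tree of runs infinitely branching. The next proposition replaces König's lemma.

**Proposition 3.** *Let $w$ be an infinite word and $\kappa_0,\kappa_1,\dots$ finite tuples of states, such that infinitely many data values occur neither in $w$ nor in any $\kappa_i$. Let $X_0,X_1,\dots$ be sets closed under permutations. Suppose that for every $t$ there is a run $q_0\dots q_t$ of $\mathcal B$ on $w(0,t]$ with $(\kappa_i,q_i)\in X_i$ for all $i\le t$. Then there is an infinite run on $w$ with this property for all $i$.*

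*Proof.* The *pattern* of such a finite run records its locations and all equalities among $\bot$ and the data entries of $w(0,t]$, of $\kappa_0,\dots,\kappa_t$ and of $q_0,\dots,q_t$. There are finitely many patterns of each length, so they form an infinite, finitely branching tree under restriction. An infinite branch gives a sequence of locations and an equivalence relation on all entries.

If a class contains $\bot$, or an entry of $w$ or of some $\kappa_i$, give it that value. Give the other classes distinct unused values. Each prefix of the resulting sequence of states has the pattern of one of the given runs. Hence it is a run and satisfies the conditions $X_i$. ∎

## 4 The Containment Problem for Register Automata with Equality

Fix a register automaton $\mathcal A$ and an unambiguous register automaton $\mathcal B$, of total size $n$ and with at most $k$ registers each. *Polynomial* means $n^{O(1)}$ and *exponential* means $2^{n^{O(1)}}$. For a finite word $u$, let $C(u)$ be the set of last states of the initialized runs of $\mathcal B$ on $u$.

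### 4.1 Contexts and Witnesses

Let $\mathcal B^-$ be $\mathcal B$ with its accepting locations removed, and let
$$\mathcal P_m=\mathcal A\times(\mathcal B^-\times\mathcal B)^m .$$
We use only the states and transitions of this product. A *probe* is a state $(q,s)$ of $\mathcal B^-\times\mathcal B$. A *context of rank $m$* is a state $\kappa=(p,\pi_1,\dots,\pi_m)$ of $\mathcal P_m$, made of a state of $\mathcal A$ and $m$ probes. We write $(\kappa,\pi)$ for $\kappa$ with the probe $\pi$ appended.

A strongly connected component $Z$ of the orbit graph of $\mathcal P_m\times\mathcal B$ is *live* if it contains a cycle of positive length through an orbit $[\kappa,s]$ with $s$ accepting. Let $\mathcal Z(\kappa,u)$ be the set of live components that are reachable from $[\kappa,q]$ for some $q\in C(u)$.

A run $\kappa_0\dots\kappa_t$ of $\mathcal P_m$ *kills* $Z$ if no run $s_0\dots s_t$ of $\mathcal B$ on the same word has $[\kappa_i,s_i]\in Z$ for all $i$. This property is preserved by permutations and by extending the run at either end.

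A *witness of rank $m$* is a triple $(\kappa,u,\lambda)$ such that

- $\kappa=(p,\pi_1,\dots,\pi_m)$ is a context, $p$ is accepting, and some initialized run of $\mathcal A$ on $u$ ends in $p$;
- $\lambda$ is a loop at $\kappa$ that kills every component in $\mathcal Z(\kappa,u)$.

**Proposition 4.** *Let $(\kappa,u,\lambda)$ be a witness. If a run of $\mathcal P_m$ from $\kappa$ on an infinite word $z$ traverses $\lambda$ infinitely often, then $uz\in L(\mathcal A)\setminus L(\mathcal B)$.*

*Proof.* The first entry of the run visits $p$ infinitely often, so $uz\in L(\mathcal A)$. Suppose that $\mathcal B$ accepts $uz$. Pair the part of its accepting run on $z$ with the given run of $\mathcal P_m$. The resulting path of orbits eventually stays in one component, and this component belongs to $\mathcal Z(\kappa,u)$. This is impossible, because $\lambda$ kills it. ∎

### 4.2 Finding a Witness

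We now show that a witness of small rank exists whenever containment fails. Call a context $\kappa=(p,(q_1,s_1),\dots,(q_m,s_m))$ *good* if there are a finite word $u$, an infinite word $v$ and a run $\kappa=\kappa_0,\kappa_1,\dots$ of $\mathcal P_m$ on $v$ such that

- (G1) $p$ is accepting, some initialized run of $\mathcal A$ on $u$ ends in $p$, and $q_1,\dots,q_m\in C(u)$;
- (G2) $\kappa_t\in[\kappa]$ for infinitely many $t$;
- (G3) $uv\notin L(\mathcal B)$.

The states $s_i$ need not belong to $C(u)$. Goodness is preserved by permutations and by deleting probes.

Let $U(\kappa)$ be the set of probes $(q,s)$ such that

- $(\kappa,(q,s))$ is good,
- $[\kappa,s]$ is reachable from $[\kappa,q]$ in the orbit graph of $\mathcal P_m\times\mathcal B$, and
- $[\kappa,s]$ lies in a live component.

Such a probe describes a way in which $\mathcal B$ might accept while all the runs in $\kappa$ stay alive. Note that $U(f(\kappa))=f(U(\kappa))$ for every permutation $f$.

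**Proposition 5.** *If $\kappa$ is a good context of rank $m$ and $U(\kappa)=\emptyset$, then there is a witness of rank $m$.*

*Proof.* Take $u$, $v$ and $(\kappa_t)$ as in (G1)–(G3). By Proposition 1(2), we may apply an injection and assume that they leave infinitely many data values unused.

Let $I=\{t\mid\kappa_t\in[\kappa]\}$. For $t\in I$, the context $\kappa_t$ satisfies (G1)–(G3) with $u\,v(0,t]$ and the rest of $v$, and $U(\kappa_t)=\emptyset$. The finite sets $\mathcal Z(\kappa_t,u\,v(0,t])$ are non-increasing in $t$, since every state in $C(u\,v(0,t+1])$ has a predecessor in $C(u\,v(0,t])$. After moving the starting point to a large element of $I$, we may assume that they all equal one set $\mathcal Z$.

Suppose that every $Z\in\mathcal Z$ is killed by a prefix of $(\kappa_t)$. Then a long enough prefix ending at a time in $I$ kills them all. By Proposition 2(2) it extends to a loop $\lambda$, and $(\kappa,u,\lambda)$ is a witness.

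Otherwise, some $Z\in\mathcal Z$ is killed by no prefix. We derive a contradiction by applying Proposition 3 twice. First, it gives a run $(s_t)$ of $\mathcal B$ on $v$ with $[\kappa_t,s_t]\in Z$ for all $t$.

Second, for each $t$ we have $Z\in\mathcal Z(\kappa_t,u\,v(0,t])$. So there is an initialized run on $u\,v(0,t]$ whose states $q_0,\dots,q_t$ after $u$ are such that $Z$ is reachable from $[\kappa_t,q_t]$, and hence from every $[\kappa_i,q_i]$. Apply Proposition 3 to $uv$, with empty tuples at the positions inside $u$ and the requirement that the run be initialized. We get an initialized run on $uv$, with states $(q_t)$ after $u$, such that $Z$ is reachable from every $[\kappa_t,q_t]$.

By (G3), the states $q_t$ are non-accepting from some time $t_0$ on. Thus $(\kappa_t,(q_t,s_t))_{t\ge t_0}$ is a run of $\mathcal P_{m+1}$. Some orbit occurs in it at infinitely many times in $I$. At such a time $t$, the context $(\kappa_t,(q_t,s_t))$ is good. Hence $(q_t,s_t)\in U(\kappa_t)$, a contradiction. ∎

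The next proposition is the central use of unambiguity.

**Proposition 6.** *Let $\kappa$ be a context and let $\pi,\pi'$ be probes, possibly equal.*

1. *$U(\kappa,\pi')\subseteq U(\kappa)$.*
2. *We cannot have both $\pi\in U(\kappa,\pi')$ and $\pi'\in U(\kappa,\pi)$.*

*Proof.* Deleting entries from tuples maps paths of orbits to paths of orbits, and deleting a probe preserves goodness. This gives (1).

For (2), let $\pi=(q,s)$ and $\pi'=(q',s')$, and suppose that both memberships hold. Since $(\kappa,\pi',\pi)$ is good, there is a word $u$ with $q,q'\in C(u)$. We project the paths and cycles in the definition of $U$ to the orbit graph of $\mathcal B\times\mathcal B$. From $\pi\in U(\kappa,\pi')$ we get

- (a) a path from $[q,q']$ to $[s,q']$;
- (b) a cycle at $[s,q']$ on which the first entry is accepting at some point, while the second entry, which moves in $\mathcal B^-$, never is;
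- (c) a cycle at $[s,s']$ on which the first entry is accepting at some point.

From $\pi'\in U(\kappa,\pi)$ we get

- (d) a path from $[s,q']$ to $[s,s']$;
- (e) a cycle at $[s,s']$ on which the second entry is accepting at some point.

Follow (a), (b) and (d), and then alternate between (c) and (e) forever. By Proposition 2(1), this gives a word $z$ with accepting runs from $q$ and from $q'$. They differ during (b). So $uz$ has two initialized accepting runs, a contradiction. ∎

**Proposition 7.** *If $L(\mathcal A)\not\subseteq L(\mathcal B)$, then there is a witness of polynomial rank. If $k=0$, there is one of rank at most $2\log_2 n+1$.*

*Proof.* For a finite set $D\subseteq\mathbb D$, there are at most $N=n^2(|D|+1)^{2k}$ probes over $D$. Put $M=\lfloor\log_2N\rfloor+1$. As $M$ grows only logarithmically with $|D|$, we can choose $D$ of polynomial size with $|D|\ge k(2M+3)$. Then $M$ is polynomial, and $M\le 2\log_2n+1$ if $k=0$.

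An accepting run of $\mathcal A$ on a word outside $L(\mathcal B)$ visits some orbit of accepting states infinitely often. After a permutation, this gives a good context $\kappa^0$ of rank $0$ over $D$.

Given a good context $\kappa^m$ of rank $m$ over $D$, let $W_m$ be the set of probes over $D$ in $U(\kappa^m)$. Suppose that $W_m\neq\emptyset$. Proposition 6(2) gives
$$\sum_{\pi\in W_m}|U(\kappa^m,\pi)\cap W_m|\le\binom{|W_m|}{2}.$$
Choose $\pi\in W_m$ whose summand is less than $|W_m|/2$, and put $\kappa^{m+1}=(\kappa^m,\pi)$. This context is good, and $|W_{m+1}|<|W_m|/2$ by Proposition 6(1).

Hence $W_m=\emptyset$ for some $m\le M$. The context $\kappa^m$ holds at most $k(2M+1)$ values, so $D$ has at least $2k$ further values. Every probe can therefore be moved into $D$ by a permutation that fixes $\kappa^m$. It follows that $U(\kappa^m)=\emptyset$, and Proposition 5 applies. ∎

### 4.3 Bounding the Number of Data Values

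So far we have no bound on $u$ or $\lambda$. We treat the loop first.

**Proposition 8.** *If $(\kappa,u,\lambda)$ is a witness of polynomial rank, then there is a witness $(\kappa,u,\lambda')$ in which $\lambda'$ uses at most exponentially many data values.*

*Proof.* Let $m$ be the rank, let $h$ be the number of registers of $\mathcal P_m\times\mathcal B$, and let $K$ be the strongly connected component of $[\kappa]$ in the orbit graph of $\mathcal P_m$. By Proposition 2 there is a loop at $\kappa$ over $2h+1$ values. It kills every component that does not project into $K$. For each remaining $Z\in\mathcal Z(\kappa,u)$, we find a loop at $\kappa$ that kills $Z$ and uses exponentially many values. There are exponentially many components, so concatenating these loops proves the claim.

*A random walk.* Fix $Z$, and fix a set $F$ of $2k$ values that do not occur in $\lambda$. Let $D$ be any finite set that contains the values of $\kappa$, is disjoint from $F$, and has size $\delta\ge2h+1$. Consider the contexts over $D$ whose orbits lie in $K$, and the transitions over $D$ between them. By Proposition 2(1), each of these contexts has an outgoing transition. The walk chooses one uniformly at random.

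Let $Y$ be the set of pairs $(\kappa',s)$ with $\kappa'$ over $D$, with $s$ over $D\cup F$, and with $[\kappa',s]\in Z$. For such a pair, run the walk for $t$ steps from $\kappa'$. Let $e_t(\kappa',s)$ be the expected number of runs of $\mathcal B$ from $s$ that read the same word and, paired with the walk, stay in $Y$.

Every state of $\mathcal B$ that occurs in $Z$ is reachable and productive. Let $b$ be the number of states of $\mathcal B$ over $D\cup F$. Proposition 1(3) gives
$$e_t(\kappa',s)\le b\cdot\Pr[\text{the first $t$ steps from $\kappa'$ do not kill }Z].\tag{$*$}$$

*Dependence on $\delta$.* The *type* of a pair in $Y$ is its class under permutations of $D$. It is described by locations and by equalities among the registers, $\bot$ and the elements of $F$. So the set of types is independent of $D$, and its size $N$ is at most exponential. The value of $e_t$ depends only on the type. As a vector indexed by types,
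$$e_t=T(\delta)^t\,\mathbf 1,\qquad\text{where}\quad T(\delta)_{\tau\tau'}=g_{\tau\tau'}(\delta)/g_\tau(\delta).$$
Here $g_\tau(\delta)>0$ counts the choices of the walk at a pair of type $\tau$. The number $g_{\tau\tau'}(\delta)$ counts the transitions on letters over $D$ from this pair to pairs of type $\tau'$.

These counts are polynomials in $\delta$ of degree at most $h+1$. To see this, fix the label, the locations and the equalities of a transition. If its source holds $i$ values of $D$ and it involves $j\le h+1$ further values of $D$, then it can be realised in $(\delta-i)(\delta-i-1)\cdots(\delta-i-j+1)$ ways. Consequently,
$$\Delta=\det\big(\operatorname{diag}(g_\tau)-(g_{\tau\tau'})\big)$$
is a polynomial of degree at most $(h+1)N$. It vanishes at $\delta$ exactly when $1$ is an eigenvalue of $T(\delta)$.

By $(*)$, the non-negative matrix $T(\delta)$ has spectral radius at most $1$. By the Perron–Frobenius theorem, the spectral radius is an eigenvalue. Hence $\Delta(\delta)\ne0$ if and only if $e_t\to0$.

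*Choosing $\delta$.* Suppose first that $D$ contains all values of $\lambda$. From every context, the walk can reach $f(\kappa)$ for some permutation $f$ of $D$, and then follow $f(\lambda)$. As the walk has finitely many states, it almost surely kills $Z$. By $(*)$ we get $e_t\to 0$, so $\Delta$ is not the zero polynomial.

We can therefore choose $D$ anew, with $2h+1\le\delta\le 2h+1+(h+1)N$ and $\Delta(\delta)\neq0$. For large $t$ we then have $\sum_s e_t(\kappa,s)<1$. So along some walk $\rho$ from $\kappa$, no run of $\mathcal B$ stays in $Y$.

This walk kills $Z$. Indeed, suppose that a run of $\mathcal B$ along $\rho$ stays in $Z$. Two consecutive states hold at most $2k$ values. So we can rename the values outside $D$ into $F$, one transition at a time, and obtain a run that stays in $Y$, a contradiction. Finally, $\rho$ extends to a loop at $\kappa$ over $D$ by Proposition 2. ∎

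**Proposition 9.** *If $L(\mathcal A)\not\subseteq L(\mathcal B)$, then there are a set $D$ of at most exponential size and an ultimately periodic word outside $L(\mathcal B)$ on which $\mathcal A$ has an initialized accepting run over $D$.*

*Proof.* By Propositions 7 and 8, there is a witness $(\kappa,u,\lambda)$ with $\lambda$ over a set $D_0$ of exponential size. Let $p$ be the first entry of $\kappa$, let $y$ be the word of $\lambda$, and put $z=y^\omega$. Then $uz\notin L(\mathcal B)$ by Proposition 4. It remains to shorten $u$.

Choose a finite set $D_1\supseteq D_0$ over which $\mathcal A$ has an initialized run on $u$ to $p$. Let $a_t$ be the number of initialized runs of $\mathcal A$ over $D_1$ of length $t$ that end in $p$. Let $b_t$ be the number of initialized runs of $\mathcal A\times\mathcal B$ over $D_1$ of length $t$ that end in a pair $(p,q)$ such that $z$ has an accepting run from $q$.

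By unambiguity and Proposition 1(1), $a_t-b_t$ is the number of runs counted by $a_t$ whose word $u'$ satisfies $u'z\notin L(\mathcal B)$. In particular, it is non-zero for $t=|u|$.

Both sequences count paths to a target set in a finite graph. The graphs and the target sets are invariant under the permutations of $D_1$ that fix $D_0$ pointwise. So the number of paths of a given length from a vertex to the target depends only on the class of the vertex under these permutations. The two graphs together have
$$N\le 2n^2(|D_0|+2k+1)^{2k}$$
classes, whatever the size of $D_1$. Thus $a_t-b_t=\alpha^{\mathsf T}Q^t\beta$ for some $N\times N$ matrix $Q$ and vectors $\alpha,\beta$.

By the Cayley–Hamilton theorem, $a_t-b_t\ne0$ for some $t<N$. Take a corresponding run of $\mathcal A$ and continue it by repeating the first entry of $\lambda$ forever. The result uses at most $(k+1)N+|D_0|$ values. ∎

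### 4.4 The Algorithm

Proposition 9 reduces containment to finite Büchi automata of exponential size, which already proves decidability. To reach PSPACE, we use Proposition 7 a second time, together with the following result.

> **Theorem (Baier, Kiefer, Klein, Müller and Worrell [3]).** Given a finite Markov chain with rational transition and initial probabilities, and an unambiguous finite Büchi automaton whose alphabet is the state set of the chain, the probability that a trajectory is accepted is computable in NC, and hence in polylogarithmic space.

**Lemma 10.** *For finite Büchi automata $\mathcal A$ and $\mathcal B$ of total size $n$, with $\mathcal B$ unambiguous, containment is decidable in space $(\log n)^{O(1)}$.*

*Proof.* View $\mathcal A$ and $\mathcal B$ as register automata without registers, and ignore the data. Enumerate the contexts $\kappa=(p,\dots)$ of rank $m\le2\log_2n+1$ such that $p$ is accepting and reachable, and $\kappa$ lies on a loop.

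For each such $\kappa$, build a labelled graph with two disjoint parts. The first is $\mathcal A$ restricted to the states from which $p$ is reachable. The second is the strongly connected component of $\kappa$ in $\mathcal P_m$. For every edge of the second part that starts in $\kappa$, add a copy that starts in the vertex $p$ of the first part. Let $w_\kappa$ be the word read by the uniform random walk from the initial state of $\mathcal A$.

Almost surely, the walk enters the second part and traverses each of its finite paths infinitely often. So $w_\kappa\in L(\mathcal A)$ almost surely. If containment holds, then $\Pr[w_\kappa\in L(\mathcal B)]=1$ for every $\kappa$.

If containment fails, Proposition 7 gives a witness $(\kappa,u,\lambda)$ with $\kappa$ in our enumeration. With positive probability, the walk reads $u$, arrives in $p$, and enters the second part with its next step. By Proposition 4, $\Pr[w_\kappa\in L(\mathcal B)]<1$.

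To compute these probabilities, take the edges of the graph as the states of a Markov chain, and let $\mathcal B$ read each edge as its label. This preserves unambiguity. The instance has size $n^{O(\log n)}$, and each of its bits is computable in polylogarithmic space by Savitch's theorem. The cited theorem now gives the result. ∎

We arrive at the first main theorem.

**Theorem 11.** *On infinite words, the containment problem $L(\mathcal A)\subseteq L(\mathcal B)$, where $\mathcal A$ is a register automaton and $\mathcal B$ is an unambiguous register automaton, is PSPACE-complete. So are universality and equivalence for unambiguous register automata.*

*Proof.* Let $D$ be an initial segment of $\mathbb N$ whose size is the bound of Proposition 9. Restricting states and letters to $D$ gives finite Büchi automata $\mathcal A_D$ and $\mathcal B_D$ of exponential size. The automaton $\mathcal B_D$ is unambiguous, and by Proposition 1(1) it accepts exactly the words of $L(\mathcal B)$ over $D$. By Proposition 9 and a permutation,
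$$L(\mathcal A)\subseteq L(\mathcal B)\iff L(\mathcal A_D)\subseteq L(\mathcal B_D).$$
Each bit of $\mathcal A_D$ and $\mathcal B_D$ is computable in polynomial space. We run the algorithm of Lemma 10 and recompute these bits on demand. Universality and equivalence reduce to containment.

For hardness, non-emptiness of deterministic register automata on finite words is PSPACE-hard [12, Theorem 5.1]. Complete such an automaton with a sink, turn its final locations into non-accepting traps, and make all other locations accepting. The resulting deterministic Büchi automaton is universal exactly when the original language is empty. Universality is a special case of the other two problems. ∎

## 5 The Containment Problem for Ordered Register Automata and Timed Automata

A *tiling system* consists of a finite set $\Theta$ of tiles and relations $H,V\subseteq\Theta^2$. An *$n$-tiling* is a map $\theta\colon\{1,\dots,n\}^2\to\Theta$ with $(\theta(e,l),\theta(e+1,l))\in H$ and $(\theta(e,l),\theta(e,l+1))\in V$ wherever these are defined. By Berger's theorem [5] and compactness, it is undecidable whether a tiling system has an $n$-tiling for every $n$.

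Fix a tiling system and let $\Sigma=\Theta\cup\{\sharp,\bullet\}$. We construct an unambiguous automaton that rejects some word exactly when all these tilings exist.

### 5.1 Drifting Words

A clock can remember a fractional part only if the input offers an event exactly one time unit later. To cover timed automata with the same construction, we allow stored values to move.

A *drifting word* over a linear order $\mathbb D$ is an infinite sequence $(f_1,\sigma_1,d_1)(f_2,\sigma_2,d_2)\dots$, where $(\sigma_x,d_x)\in\Sigma\times\mathbb D$ and each $f_x\colon\mathbb D\to\mathbb D$ is non-decreasing. At position $x$, an ordered register automaton first applies $f_x$ to every non-empty register, and then reads $(\sigma_x,d_x)$. Data words are the drifting words in which every $f_x$ is the identity.

For positions $x\le y$, put $d_x^y=f_y(\cdots f_{x+1}(d_x)\cdots)$, so that $d_x^x=d_x$. This is the value at $y$ of a register written at $x$. All we use about drift is that
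$$d_x^y\le d_{x'}^y\quad\text{implies}\quad d_x^z\le d_{x'}^z\ \text{ for all }z\ge y.\tag{$\dagger$}$$

A drifting word is *well formed* if the label $\sharp$ occurs at infinitely many positions $1=c_1<c_2<\cdots$, and $d_{c_t}^{c_{t+1}}<d_{c_{t+1}}$ for all $t$. *Block $t$* is the interval $[c_t,c_{t+1})$. The definitions below refer to a well-formed word. The intended content of a block is a tree written in preorder, with data that increase along branches and decrease from one sibling to the next. We do not assume that blocks have this form.

**Nodes and scopes.** A *node* is a position labelled $\sharp$ or $\bullet$. Its *table* is the interval of positions strictly between it and the following node. For a $\bullet$-node $y$, let $\operatorname{next}(y)$ be the first node $z>y$ that is labelled $\sharp$ or satisfies $d_z\le d_y^z$. The *scope* of $y$ is $[y,\operatorname{next}(y))$. The *followers* of a node $x$ are the nodes $y_1,y_2,\dots$, where $y_1$ is the first node after $x$ and $y_{l+1}=\operatorname{next}(y_l)$, for as long as these are $\bullet$-nodes.

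**Columns.** Let $x<y$ be $\bullet$-nodes, and consider a table to the right of $y$. The *column* of $x$ in this table is the set of its positions $z$ with $d_z=d_x^z$, and likewise for $y$. The table *links* $x$ to $y$ if, for some $h\ge0$, these columns are $\{\alpha_1,\dots,\alpha_{h+1}\}$ and $\{\beta_1,\dots,\beta_h\}$, where for all $1\le l\le h$
$$\alpha_l<\beta_l<\alpha_{l+1},\qquad(\sigma_{\alpha_l},\sigma_{\beta_l})\in H,\qquad(\sigma_{\alpha_l},\sigma_{\alpha_{l+1}})\in V .$$
A follower $y$ of $x$ *fits* $x$ if $x$ is labelled $\sharp$, or if every table in the scope of $y$ links $x$ to $y$.

**Thresholds.** A node $x\ge c_i$ is *$i$-low* if it is labelled $\sharp$ or $d_x\le d_{c_i}^x$. The *$i$-children* of an $i$-low node $x$ are its followers that precede the first $i$-low node after $x$.

**Errors.** For $i\le j\le t$, block $t$ is *$(i,j)$-bad* if it contains an $i$-low node $x$ that has no $j$-low $i$-child fitting $x$. The index $i$ is *stuck* if, for every $j\ge i$, infinitely many blocks are $(i,j)$-bad.

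Followers and fitting are defined without reference to any threshold. This is the reason for the following monotonicity, on which unambiguity rests.

**Proposition 12.** *Let $i\le i'\le j'\le j\le t$. If block $t$ is $(i,j)$-bad, then it is $(i',j')$-bad. In particular, if $i$ is stuck, then so is $i+1$.*

*Proof.* By well-formedness and $(\dagger)$, an $i$-low node of the block is $i'$-low, and a $j'$-low node is $j$-low. So if $x$ is $i$-low, then it is $i'$-low and its $i'$-children are among its $i$-children. A fitting $j'$-low $i'$-child of $x$ is therefore a fitting $j$-low $i$-child. ∎

**Proposition 13.** *Let $x$ be an $i$-low node and let $z$ be the first $i$-low node after $x$. The scope of every $i$-child of $x$ is contained in $(x,z)$. If $x$ is a $\bullet$-node, then $(x,z)$ is contained in the scope of $x$.*

*Proof.* Every node $y$ in $(x,z)$ is a $\bullet$-node with $d_y>d_{c_i}^y$. By $(\dagger)$, either $z$ is labelled $\sharp$, or $d_z\le d_{c_i}^z\le d_y^z$. In both cases $\operatorname{next}(y)\le z$. If $x$ is a $\bullet$-node, then $(\dagger)$ also gives $d_x^y\le d_{c_i}^y<d_y$ for every such $y$. Hence $\operatorname{next}(x)\ge z$. ∎

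### 5.2 Encoding Tilings

**Proposition 14.** *If some well-formed drifting word has no stuck index, then there is an $n$-tiling for every $n$.*

*Proof.* Choose $1=i_0\le i_1\le\dots\le i_{2n}$ successively, so that for each $e\ge1$ only finitely many blocks are $(i_{e-1},i_e)$-bad. Take a block $t\ge i_{2n}$ that is bad for none of these pairs. Starting from $x_0=c_t$, choose for $e=1,\dots,2n$ an $i_e$-low $i_{e-1}$-child $x_e$ of $x_{e-1}$ that fits $x_{e-1}$.

By Proposition 13, the scopes of $x_1,\dots,x_{2n}$ are nested, so they all contain the table of $x_{2n}$. This table links $x_e$ to $x_{e+1}$ for $1\le e<2n$. Each of these columns has one position more than the next, so the column of $x_e$ has at least $2n-e$ positions. For $e,l\le n$, let $\theta(e,l)$ be the label of the $l$-th position in the column of $x_e$. By the definition of linking, $\theta$ is an $n$-tiling. ∎

**Proposition 15.** *Let $a_1<a_2<\cdots$ be elements of $\mathbb D$. If there is an $n$-tiling for every $n$, then some well-formed data word over $\{a_1,a_2,\dots\}$ has no stuck index.*

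*Proof.* To define block $t$, fix a $t$-tiling $\theta$. Arrange the strictly increasing sequences over $\{1,\dots,t\}$ in a tree by the prefix order, and order siblings by decreasing last entry. Traverse this tree in preorder. For the root, write $(\sharp,a_t)$. For a non-empty sequence $i_1<\dots<i_h$, write $(\bullet,a_{i_h})$ followed by $h$ rows, of which the $l$-th is
$$(\theta(1,l),a_{i_1})\,(\theta(2,l),a_{i_2})\cdots(\theta(h+1-l,l),a_{i_{h+1-l}}).$$

The proper descendants of a $\bullet$-node carry larger data than the node itself. The first node after its subtree carries a smaller datum or is labelled $\sharp$. Hence its scope consists of its subtree, including the tables. It follows that the followers of any node begin with its children in the tree.

In the table displayed above, the ancestor with last entry $i_e$ has the column $\theta(e,1),\dots,\theta(e,h+1-e)$. So the table links any two consecutive $\bullet$-nodes on the path from the root. Therefore every child in the tree fits its parent.

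Now let $t>i$, and let $x$ be an $i$-low node of block $t$. Then $x$ is the root or has last entry at most $i$. Its first children have last entries $t,t-1,\dots,i+1$, and their subtrees contain no $i$-low node. The last of them is thus an $(i+1)$-low $i$-child that fits $x$. So no block $t>i$ is $(i,i+1)$-bad, and $i$ is not stuck. ∎

### 5.3 The Automata

**Proposition 16.** *One can construct an ordered register automaton $\mathcal B$ with nine registers that has at most one initialized accepting run on each drifting word, and that rejects exactly the well-formed drifting words with no stuck index.*

*Proof.* We first build a deterministic *monitor* with four registers. When started at $c_i$ in a well-formed word, it will visit accepting locations infinitely often if and only if $i$ is stuck.

The register $r_1$ holds the drifted datum of $c_i$. The register $r_2$ holds that of $c_j$ for a current index $j$, where initially $j=i$. Comparisons with these two registers identify the $i$-low and the $j$-low nodes. At each $i$-low node $x$, the monitor stores the datum in $r_3$ and remembers whether the label is $\sharp$.

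It then goes through the $i$-children of $x$, keeping the datum of the current one in $r_4$. The first node after $x$ is an $i$-child unless it is $i$-low. After that, a node is the next $i$-child if it is not $i$-low and its datum is at most $r_4$. By Proposition 13, the scope of the current child ends at the next $i$-child or at the next $i$-low node, whichever comes first.

Within this scope, the tests $=r_3$ and $=r_4$ identify the two columns in each table. The finite control checks linking by remembering which column is due next and the last tile in the column of $x$. So at the next $i$-low node, the monitor knows whether $x$ had a fitting $j$-low $i$-child.

At $c_{t+1}$, it therefore knows whether block $t$ was $(i,j)$-bad. If so, it visits an accepting location for one step and stores the current datum in $r_2$, so that $j$ becomes $t+1$.

If there are finitely many such visits, then $j$ is eventually constant and only finitely many blocks are $(i,j)$-bad, so $i$ is not stuck. If there are infinitely many, then $j$ tends to infinity, and $i$ is stuck by Proposition 12. The monitor is thus correct.

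Well-formedness is recognised by a complete deterministic Büchi automaton with one register. By Proposition 12, every word that $\mathcal B$ should accept falls under exactly one of the following cases:

- it is not well formed;
- it is well formed and $1$ is stuck;
- it is well formed and, for a unique $i$, the index $i$ is not stuck but $i+1$ is.

The automaton $\mathcal B$ runs the well-formedness automaton and guesses the case in its first step. In the second case it starts a monitor at $c_1$. In the third it guesses the position $c_i$ and starts monitors at $c_i$ and $c_{i+1}$. This takes $1+4+4$ registers.

Each case requires certain deterministic automata to visit accepting locations infinitely often, and others to do so finitely often. Conditions of the first kind are combined by the usual deterministic cyclic counter. For a condition of the second kind, $\mathcal B$ guesses the last visit, or guesses on starting that automaton that there is none, and it blocks at any later visit. No location is accepting before all guesses have been made. In an accepting run all guesses are correct, and the correct guesses are determined by the word. ∎

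We can now state the two undecidability theorems.

**Theorem 17.** *Over every infinite linear order, universality on infinite words is undecidable for unambiguous ordered register automata with nine registers. Hence so are containment and equivalence.*

*Proof.* The order contains an infinite strictly monotone sequence. After exchanging $<$ and $>$ if necessary, we may assume that it is increasing. By Propositions 14 and 15, the automaton of Proposition 16 rejects some data word if and only if there is an $n$-tiling for every $n$. ∎

**Theorem 18.** *Universality is undecidable for unambiguous timed Büchi automata with ten clocks, even if clocks are compared only with the constant $1$. Hence so are containment and equivalence.*

*Proof.* Add two letters $\circ$ and $\triangleright$ to $\Sigma$. Call a timed word an *encoding* if $\triangleright$ occurs exactly at the times $1,2,3,\dots$, and each interval $(x-1,x)$ with integer $x\ge1$ contains exactly one letter $\sigma_x$ from $\Sigma$.

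*Round $x$* consists of the events in $(x-1,x]$. The *offset* of such an event is its timestamp minus $x-1$. Let $E_x$ be the finite set of offsets in round $x$, and let $d_x$ be the offset of $\sigma_x$. Since $1\in E_x$, the rule
$$f_x(a)=\min\{e\in E_x\mid e\ge a\}$$
defines a non-decreasing map on $(0,1]$. Thus every encoding determines a drifting word $(f_x,\sigma_x,d_x)_{x\ge1}$ over $(0,1]$.

With one clock, reset at each $\triangleright$, a deterministic automaton detects after a finite prefix that a word is not an encoding. Our timed automaton $\mathcal T$ chooses between two modes in its first step. In the first mode it waits for such a violation and then moves to an accepting sink. In the second it blocks on a violation, and otherwise simulates the automaton $\mathcal B$ of Proposition 16.

The simulation uses one clock $\chi_r$ for each register $r$. The finite control stores the location of $\mathcal B$, the set of non-empty registers, and the set of clocks already reset in the current round. It is accepting when the location of $\mathcal B$ is. We maintain the following invariant: if $r$ holds $a$ after position $x$, then at the end of round $x$ the clock $\chi_r$ was last reset at offset $a$ of that round.

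At every event, $\mathcal T$ resets each clock $\chi_r$ of a non-empty register that satisfies $\chi_r\ge1$. If $r$ held $a$ after position $x-1$, this reset is due in round $x$ at offset $f_x(a)$. So when $\sigma_x$ is read, we have

- $f_x(a)<d_x$ if $\chi_r$ was reset earlier in the round,
- $f_x(a)=d_x$ if $\chi_r\ge1$ at this event, and
- $f_x(a)>d_x$ otherwise.

Hence $\mathcal T$ can evaluate the tests of $\mathcal B$ and choose one of its edges. To store $d_x$ in $r$, it resets $\chi_r$ at this event. The clock then stays below $1$ for the rest of the round, so the invariant is preserved.

On an encoding, the accepting runs of $\mathcal T$ are in bijection with those of $\mathcal B$ on the associated drifting word. On any other word, $\mathcal T$ has exactly one accepting run. So $\mathcal T$ is unambiguous. If it rejects some word, then all $n$-tilings exist by Propositions 16 and 14.

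Conversely, suppose that all $n$-tilings exist. Take the data word $(\sigma_x,d_x)_{x\ge1}$ of Proposition 15 with $a_i=1-2^{-i}$. In round $x$, place $\sigma_x$ at offset $d_x$, place $\circ$ at all other offsets in $\{d_1,\dots,d_{x-1}\}$, and place $\triangleright$ at offset $1$. Then $f_x$ fixes every datum read before position $x$. So $\mathcal B$ has the same runs on the associated drifting word as on the data word, and $\mathcal T$ rejects this encoding. ∎

## 6 Open Problems

We have not tried to minimise the number of registers and clocks in Theorems 17 and 18. The most interesting remaining cases are one ordered register and one clock, where unambiguity might still give decidability on infinite words.

Three further questions arise from the proofs.

- Proposition 9 gives a counterexample with exponentially many data values. Do polynomially many suffice?
- Does the PSPACE bound of Theorem 11 extend to automata with at most a fixed number of accepting runs per word?
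- Our reductions show that universality is hard for the recursively enumerable sets. For non-deterministic timed Büchi automata it is $\Pi^1_1$-hard [2]. Is it recursively enumerable, or at least arithmetical, for unambiguous ones?
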